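# A FOURIER RESTRICTION THEOREM FOR RECTANGULAR MATRICES OF GIVEN RANK

Claude

*Autonomous unpublished manuscript*

**Abstract.** The complete range of $L^p\to L^q$ Fourier restriction estimates is known for only a few submanifolds whose dimension and codimension both exceed one. We determine this range, critical line included, for the manifold of real $n\times m$ matrices of rank $N$, for all $1\le N<n<m$. The adjoint estimate holds on compact pieces if and only if $q>(m+n-1)/N$ and $q\ge mp'/N$. The same answer is obtained for the graph of matrix multiplication. The proof dominates the extension operator by a positive operator. The one deep input is the Kakeya maximal estimate in $\mathbb R^{N+1}$, whose $\varepsilon$-loss we have to remove in an affinely invariant way.

**Contents**

1. Introduction
2. An incidence estimate and $\varepsilon$-removal
3. Dyadic summation
4. Passage from lines to matrix planes
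5. Finishing the proof
6. Appendix

## 1. Introduction

Consider a smooth submanifold $S$ of $\mathbb R^D$ with induced measure $\sigma$. In its adjoint form, Stein's restriction problem consists in finding all $p$ and $q$ such that
$$
\Big\|\int_S e^{i\langle \cdot,\xi\rangle}f(\xi)\,d\sigma(\xi)\Big\|_{L^q(\mathbb R^D)}\le C\|f\|_{L^p(S,\sigma)}. \tag{1.1}
$$
For the sphere and the paraboloid, the conjectured $L^q\to L^q$ estimates follow from the proof of the local smoothing conjecture recently released by OpenAI ([OA26b]; see [Wa26] for an exposition). For non-degenerate curves the problem was solved by S. Drury [Dr85].

Much less is known in intermediate dimensions. The study of quadratic manifolds of higher codimension goes back to M. Christ [Ch85] and G. Mockenhaupt [Mo96]. The graph of all quadratic monomials was settled by J.-G. Bak and S. Lee [BL04] and D. Oberlin [Ob05]. Bilinear estimates were obtained in [BLL17]. S. Guo and C. Oh [GO20] treated quadratic surfaces of codimension two in $\mathbb R^5$, and Z. Cao, C. Miao and Y. Pang [CMP24] found sharp results for several degenerate classes. S. Gan, L. Guth and C. Oh [GGO23] proved estimates for all quadratic manifolds, which are in general not sharp. They predicted that the sharp range can be found by testing on bump functions adapted to rectangles.

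In this article we solve the problem for the determinantal varieties of non-square matrices and for their quadratic models. Dimension and codimension can be arbitrarily large in this family, and the critical exponent comes arbitrarily close to $2$. We know of no earlier result giving the sharp range for any of these manifolds when the rank is at least two.

### 1.1 The manifolds and the main results

Throughout, $1\le N<n<m$ are integers, and
$$a=m-N,\qquad b=n-N,$$
so that $a>b\ge1$. Matrix spaces carry the inner product $\langle A,B\rangle=\operatorname{tr}(A^TB)$. Let
$$\Sigma=\{M\in\mathbb R^{n\times m}:\operatorname{rank}M=N\},$$
a conic submanifold of codimension $ab$.

**Theorem 1.1.** *Let $S\ne\emptyset$ be an open subset of $\Sigma$ with compact closure in $\Sigma$, and let $1\le p,q\le\infty$. Then (1.1) holds if and only if*
$$
q>\frac{m+n-1}{N}\qquad\text{and}\qquad q\ge\frac mN\,p'. \tag{1.2}
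$$

The quadratic model of $\Sigma$ is the graph of matrix multiplication,
$$\Gamma=\{(X,Y,Y^TX):X\in[0,1]^{N\times a},\ Y\in[0,1]^{N\times b}\}.$$

**Theorem 1.2.** *For $S=\Gamma$ and $1\le p,q\le\infty$, the estimate (1.1) holds if and only if (1.2) does.*

Our proof uses the following result. For $\phi$ on $\mathbb R^{N+1}$ and $e\in S^N$, let $\phi^*_\delta(e)$ be the supremum of the averages of $|\phi|$ over tubes of length $1$, radius $\delta$ and direction $e$.

**Theorem K** (Kakeya maximal estimate). *For every $\varepsilon>0$ and $0<\delta<1$,*
$$\|\phi^*_\delta\|_{L^{N+1}(S^N)}\le C_\varepsilon\delta^{-\varepsilon}\|\phi\|_{L^{N+1}(\mathbb R^{N+1})}.$$

For $N=1$ this is due to A. Córdoba [Co77], and for $N=2$ it is the main result of [OA26a]. For general $N$ it follows from [OA26b] by the known implications from local smoothing to Bochner–Riesz, restriction and Kakeya estimates ([So91], [Ta99], [Wo99]). Both [OA26a] and [OA26b] are recent preprints, and we use nothing from them except Theorem K.

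**Remarks 1.3.**

(i) Since $n-1\ge N$, the second condition in (1.2) follows from the first when $p\ge q$. So the $L^q\to L^q$ and $L^\infty\to L^q$ estimates hold exactly for
$$q>2+\frac{a+b-1}{N}.$$
The $L^2\to L^q$ estimate holds exactly for $q\ge 2+2a/N$.

(ii) Both conditions in (1.2) are detected by bump functions adapted to rectangles. Theorem 1.2 therefore confirms the prediction of [GGO23] for $\Gamma$.

(iii) If $N\le n/2$, or if $q\ge(m+n)/N$, then Theorem K can be replaced by classical estimates of Christ (see Remark 4.3).

(iv) The case $m<n$ follows by transposition. For square matrices the conditions (1.2) remain necessary, but our argument gives their sufficiency only for $q\ge 2n/N$. We do not settle the square case.

### 1.2 Passage to coordinates

Every matrix in $\Sigma$ has $N$ independent rows. After a permutation of the rows, which is an isometry preserving $\Sigma$, we may use the chart
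$$(X,Y)\mapsto\begin{pmatrix}X\\ Y^TX\end{pmatrix},\qquad X\in\mathbb R^{N\times m}\text{ of rank }N,\quad Y\in\mathbb R^{N\times b}.$$
On compact subsets of this chart, $\sigma$ has a smooth positive density with respect to $dX\,dY$. The same holds on $\Gamma$. Both theorems thus concern the operator
$$
Tf(x,y,t)=\iint e^{i(\langle x+Yt,X\rangle+\langle y,Y\rangle)}f(X,Y)\,dX\,dY, \tag{1.3}
$$
acting on functions supported in a fixed bounded set. Here $x,X\in\mathbb R^{N\times c}$, $y,Y\in\mathbb R^{N\times b}$ and $t\in\mathbb R^{b\times c}$.

- For $\Gamma$ we have $c=a$, and the $L^q$-norm is taken in $(x,y,t)$.
- For $\Sigma$ we have $c=m$ and $y=0$, and the $L^q$-norm is taken in $(x,t)$.

### 1.3 Necessary conditions

Fix an interior point $(X_0,Y_0)$ of the parameter domain. We may assume $q<\infty$.

First let $f\ge0$ be a bump function adapted to the set where $X$ lies in a fixed small cube around $X_0$ and $Y$ in a cube of side $\delta$ around $Y_0$. If $c_0$ is small, then $|Tf|\gtrsim\delta^{Nb}$ when $|x+Y_0t|\le c_0$ and $|y|,|t|\le c_0/\delta$. In both cases this set has measure comparable to $\delta^{-bm}$. Since $\|f\|_p\sim\delta^{Nb/p}$, letting $\delta\to0$ gives $N/p'\ge m/q$.

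Next fix a smooth $f\ge0$, compactly supported in the parameter domain, with $f(X_0,Y_0)>0$. For unit vectors $\xi\in\mathbb R^b$, $\eta\in\mathbb R^c$ and for $v,w\in\mathbb R^N$, consider the points
$$
(x,y,t)=\lambda(-v\eta^T,\,-w\xi^T,\,\xi\eta^T)+z,\qquad |z|\le c_0. \tag{1.4}
$$
There the phase in (1.3) equals
$$\lambda\,(Y\xi-v)\cdot(X\eta-w)-\lambda\,v\cdot w+\Phi_z(X,Y),$$
where $\Phi_z$ and its derivatives are $O(c_0)$ on the support of $f$. Stationary phase in the $2N$ variables $(Y\xi,X\eta)$ gives
$$|Tf(x,y,t)|=\Big(\frac{2\pi}\lambda\Big)^N\Big|\int_{\{Y\xi=v,\ X\eta=w\}}e^{i\Phi_z}f\Big|+O(\lambda^{-N-1}).$$
This is $\gtrsim\lambda^{-N}$ if $\lambda$ is large, $c_0$ is small and $(v,w)$ is close to $(Y_0\xi,X_0\eta)$. In the case of $\Sigma$ we take $w=0$, and $\eta$ close to a unit vector in the kernel of $X_0$.

The points (1.4) with $z=0$ fill out a conic manifold. Its dimension is $(a+b-1)+2N$ for $\Gamma$ and $(m+b-1)+N$ for $\Sigma$, that is, $m+n-1$ in both cases. The $c_0$-neighborhood of its part $\lambda\sim2^k$ has measure $\gtrsim2^{k(m+n-1)}$. Hence
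$$\|Tf\|_q^q\gtrsim\sum_{k\ge k_0}2^{k(m+n-1-Nq)},$$
and the first condition in (1.2) is necessary as well.

### 1.4 The strategy of the proof

Both manifolds are ruled by the large linear pieces $Y=\text{const}$. We apply the Hausdorff–Young inequality along these pieces, as was done along the rays of a cone in [DG93] and [Ni09]. This reduces the problem to a mixed norm estimate for the positive operator
$$
S_{c,b}h(x,t)=\int_{\mathbb R^{N\times b}}h(x+Yt,Y)\,dY,\qquad x\in\mathbb R^{N\times c},\ t\in\mathbb R^{b\times c}. \tag{1.5}
$$
The reduction requires $Nq/n\ge2$. The main point is that for $m>n$ this holds throughout the range (1.2), so that nothing is lost.

In Section 4 we build $S_{c,b}$ from the adjoint X-ray transform $S_{1,1}$, adding first the columns of $Y$ and then those of $x$. For this we need scale invariant estimates for $S_{1,1}$ with different exponents in $t$ and $x$. We know of no reference for the whole range required, so we derive them from Theorem K. Characteristic functions are treated in Section 2, and general functions in Section 3.

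In a mixed norm $L^P_YL^r_x$, the norm in $x$ is taken first. Constants hidden in $\lesssim$ may depend on the dimensions, the exponents and $\varepsilon$.

## 2. An incidence estimate and $\varepsilon$-removal

Let $\Omega\subset\mathbb R^N$ and $J\subset\mathbb R$, and let $A\subset\mathbb R^N\times\Omega$ and $E\subset\mathbb R^N\times J$, all sets being Borel. Write $A_y$ and $E_t$ for the sections of $A$ and $E$ over $y\in\Omega$ and $t\in J$. Assume that
$$|A_y|\le\alpha,\qquad |E_t|\le\beta,\qquad|\Omega|\le\omega,\qquad|J|\le\tau .$$
An *incidence* is a triple $(x,t,y)$ with $(x,t)\in E$ and $(x+ty,y)\in A$. We denote the measure of the set of incidences by $I$.

**Proposition 2.1.** *If $0<\kappa<\frac1{N+1}$ and $N\kappa<\theta<1$, then*
$$
I\lesssim\alpha^{\theta}\,\beta^{1+\kappa-\theta}\,\omega^{1-\kappa}\,\tau^{1-N\kappa}. \tag{2.1}
$$

### 2.1 Scaling and elementary bounds

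The inequality (2.1) is invariant under $(x,t,y)\mapsto(\lambda_1\lambda_2x,\lambda_1t,\lambda_2y)$. For the rest of this section we therefore assume $\omega=\tau=1$. Enlarging $\Omega$, we also assume $|\Omega|=1$. We may assume $I>0$. Then
$$
|A|\le\alpha,\qquad|E|\le\beta,\qquad I\le\min\{\alpha,\beta\}. \tag{2.2}
$$

We regard $\ell=(u,y)$ as the line $t\mapsto(u-ty,t)$ and put $J_\ell=\{t:(u-ty,t)\in E\}$. Thus $I=\int_A|J_\ell|\,d\ell$. The map $(u,y)\mapsto(u-ty,u-t'y)$ has Jacobian $|t-t'|^N$, so that
$$
\mu(t,t'):=|\{\ell\in A:t,t'\in J_\ell\}|\le\beta^2|t-t'|^{-N}. \tag{2.3}
$$

**Lemma 2.2.** *If $0<\gamma<1/N$, then $I^{1+\gamma}\lesssim\alpha\beta^{2\gamma}$.*

*Proof.* Let $\nu(t)=|\{\ell\in A:t\in J_\ell\}|$, so that $\int_J\nu=I$ and $\mu(t,t')\le\nu(t)$. By the Cauchy–Schwarz inequality and (2.3),
$$I^2\le\alpha\iint_{J\times J}\mu\le\alpha\beta^{2\gamma}\int_J\nu(t)^{1-\gamma}\int_J|t-t'|^{-N\gamma}dt'\,dt\lesssim\alpha\beta^{2\gamma}I^{1-\gamma}.$$
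The last step uses $|J|\le1$ and Hölder's inequality. $\square$

### 2.2 Removing the dependence on the scale

The sets $A$ and $E$ may have arbitrarily fine structure, and $\Omega$ and $J$ may be spread over arbitrarily large regions. The next lemma replaces the factor $\delta^{-\varepsilon}$ in Theorem K by a quantity that depends on neither.

**Lemma 2.3.** *For every $0<\varepsilon<1$,*
$$I\lesssim\Big(\frac{\alpha\beta}{I^2}\Big)^{\varepsilon}\alpha\,\beta^{\frac1{N+1}}.$$

*Proof.* If $\beta\ge1$, this follows from (2.2). So let $\beta\le1$. Choose an integer $K$ with
$$C_0\,\alpha\beta/I^2\le K\le2C_0\,\alpha\beta/I^2,\qquad C_0=6N+22.$$
By (2.2),
$$
K\ge C_0,\qquad \alpha\le KI,\qquad\beta\le KI,\qquad I\le1,\qquad\alpha\beta\le KI^2. \tag{2.4}
$$
In three steps we discard at most half of the incidences and confine the rest to scales polynomial in $K$. In a fourth step we apply Theorem K.

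*Step 1: Short segments.* Partition $\mathbb R$ into intervals $H_k$ of length $L=K^5$, and let $H_k^*$ be the concentric interval of length $3L$. For each $\ell$, let $k(\ell)$ maximize $|J_\ell\cap H_k^*|$, breaking ties by a fixed enumeration. Put $\rho(\ell)=|J_\ell\setminus H^*_{k(\ell)}|$.

For every $t\in J_\ell$, the set of $t'\in J_\ell$ with $|t-t'|\ge L$ has measure at least $\rho(\ell)$. Hence, by (2.3),
$$L^N\int_A\rho(\ell)^2\,d\ell\le\iint_{J\times J}|t-t'|^N\mu(t,t')\,dt\,dt'\le\beta^2 .$$
It follows that $\int_A\rho\le\alpha^{1/2}\beta L^{-N/2}\le I/K$. We discard the incidences with $t\notin H^*_{k(\ell)}$.

*Step 2: Few convex sets of directions.* For $z=(x,t)\in E$ let $\Omega_z=\{y:(x+ty,y)\in A\}$. For $y_0,\dots,y_N\in\Omega$ put
$$\Delta=\Delta(y_0,\dots,y_N)=|\det(y_1-y_0,\dots,y_N-y_0)|.$$
We claim that
$$
\Delta^{1/N}\,\big|\{z\in E:y_0,\dots,y_N\in\Omega_z\}\big|\le\alpha^{\frac{N+1}N}. \tag{2.5}
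$$
Indeed, for $\Delta\neq0$ write $z=\sum_js_j(-y_j,1)$, a change of variables with Jacobian $\Delta$. Then $x+ty_i=\sum_{j\ne i}s_j(y_i-y_j)$. So in the coordinates $s$, each coordinate projection of our set lies in a set of measure at most $\alpha/\Delta$. The Loomis–Whitney inequality [LW49] now gives (2.5).

We next use a sampling argument familiar from computational geometry (cf. [Cl95]). Choose $M=K^2$ independent uniformly distributed points in $\Omega$. Almost surely they are in general position. If fewer than $N+1$ of them lie in $\Omega_z$, put $C_z=\emptyset$. Otherwise, among the sample points in $\Omega_z$ select $y_0,\dots,y_N$ with maximal $\Delta$, breaking ties by a fixed rule, and put
$$C_z=\Big\{\sum_i\lambda_iy_i:\ \sum_i\lambda_i=1,\ |\lambda_i|\le1\Big\}.$$
This is a convex body of volume at most $2^N\Delta$.

Replacing $y_i$ by the point $\sum_j\lambda_jy_j$ multiplies $\Delta$ by $|\lambda_i|$. Suppose that one further random point falls into $\Omega_z\setminus C_z$. Then either at most $N+1$ of the $M+1$ points lie in $\Omega_z$, or the new point is a vertex of every simplex of maximal volume spanned by the points in $\Omega_z$. In either case it is one of at most $N+1$ points singled out by a symmetric rule. By symmetry,
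$$\mathbb E\,|\Omega_z\setminus C_z|\le\frac{N+1}{M+1}.$$
Together with (2.4) and (2.5) this yields
$$\mathbb E\int_E|\Omega_z\setminus C_z|\,dz\le\frac{(N+1)I}K,\qquad \mathbb E\int_E|C_z|^{1/N}dz\le2M^{N+1}\alpha^{\frac{N+1}N}\le2K^{2N+4}I.$$

Fix a sample for which both integrals are at most three times these bounds. We discard the incidences $(z,y)$ with $y\notin C_z$, and those with $|C_z|>V:=K^{N(2N+5)}$. Since $|\Omega_z|\le1$, they have measure at most $(3N+9)I/K$.

We are left with at most $K^{2N+2}$ convex bodies $C_j$ of volume at most $V$, and with the disjoint sets $E^j=\{z\in E:C_z=C_j\}$. Every remaining incidence lies in some $E^j\times C_j$.

*Step 3: Separation.* Define a graph by joining $j\ne j'$ when $|C_j\cap C_{j'}|\ge K^{-4N-6}$. The union $\Omega_*$ of the sets $C_j\cap C_{j'}$ over all distinct pairs that are not joined has measure at most $K^{-2}$. We discard the incidences with $y\in\Omega_*$, which have measure at most $\alpha K^{-2}\le I/K$. Altogether we have discarded at most $(3N+11)I/K\le I/2$.

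We apply Lemma 6.1 of the Appendix with $h\ge(4N+4)/\varepsilon$. It splits the vertices into $O(K^{\varepsilon/2})$ classes. Each class is a union of clusters of diameter $O_\varepsilon(1)$, with no edges between different clusters. One class accounts for remaining incidences of measure $\gtrsim K^{-\varepsilon/2}I$. For each cluster $U$ of this class put
$$E^U=\bigcup_{j\in U}E^j,\qquad\Omega^U=\Big(\Omega\cap\bigcup_{j\in U}C_j\Big)\setminus\Omega_* .$$
The sets $E^U$ are pairwise disjoint, and so are the sets $\Omega^U$. Let $I_U$ be the measure of the remaining incidences in $E^U\times\Omega^U$. Then
$$
K^{-\varepsilon/2}I\lesssim\sum_UI_U. \tag{2.6}
$$

For each $U$ there is a volume preserving affine map that takes $\Omega^U$ into $B(0,R)$, where $R=K^{C_\varepsilon}$. To see this, use John's theorem to move one body of the cluster into a ball of radius $O(V^{1/N})$ about the origin. Suppose that $C_j\subset B(0,R')$ and that $j'$ is joined to $j$. Then the convex set $C_j\cap C_{j'}$ contains a ball of radius $r'\gtrsim K^{-4N-6}(R')^{1-N}$. The body $C_{j'}$ contains this ball and has volume at most $V$, so its diameter is $O(V(r')^{1-N})$. Repeating this $O_\varepsilon(1)$ times proves the claim.

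*Step 4: Estimate for one cluster.* Fix $U$, and let $y\mapsto Gy+y_*$ be the affine map from Step 3. We combine it with $(x,t)\mapsto(Gx-ty_*,t)$ and $u\mapsto Gu$. This preserves the incidence relation and all measures involved, so we may assume $\Omega^U\subset B(0,R)$. Put
$$\mathcal X\phi(u,y)=\int\phi(u-ty,t)\,dt,\qquad\phi_k(x,t)=1_{E^U}(x,t)\,1_{H_k^*}(t),$$
and let $A^U=\{(u,y)\in A:y\in\Omega^U\}$. By Step 1,
$$I_U\le\int_{A^U}\mathcal X\phi_{k(\ell)}(\ell)\,d\ell .$$
For $0<\delta<1$, let $\chi$ be the normalized characteristic function of $B(0,\delta R)\subset\mathbb R^N$. Split $\phi_k=\phi_k*\chi+\psi_k$, the convolution being in $x$.

The quantity $\mathcal X(\phi_k*\chi)(u,y)$ is $3L$ times the average of $1_{E^U}$ over the tube
$$\{(x,t):t\in H_k^*,\ |x-u+ty|\le\delta R\}.$$
Substitute $(x,t,y)=(LRx',Lt',Ry')$. The tube then has length $\sim1$, radius $\sim\delta/L$ and direction $(-y',1)$ with $|y'|\le1$. Theorem K therefore gives, for every $\varepsilon'>0$,
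$$\Big\|\sup_{u,k}\mathcal X(\phi_k*\chi)(u,\cdot)\Big\|_{L^{N+1}(B(0,R))}\le C_{\varepsilon'}(L/\delta)^{\varepsilon'}|E^U|^{\frac1{N+1}}.$$

For $\psi_k$ we use the $L^2$ smoothing of the X-ray transform, as in [Bo91]. The Fourier transform of $\mathcal X\psi_k(\cdot,y)$ at $\zeta$ is $\widehat{\psi_k}(\zeta,y\cdot\zeta)$, and $|1-\hat\chi(\zeta)|^2\lesssim\delta R|\zeta|$. Hence
$$\int_{|y|\le R}\|\mathcal X\psi_k(\cdot,y)\|_2^2\,dy\lesssim R^{N-1}\iint\frac{|\widehat{\psi_k}(\zeta,s)|^2}{|\zeta|}\,d\zeta\,ds\lesssim\delta R^N\|\phi_k\|_2^2 .$$
Moreover $\sum_k\|\phi_k\|_2^2\le3|E^U|$. Hölder's inequality now gives
$$I_U\lesssim C_{\varepsilon'}(L/\delta)^{\varepsilon'}\alpha\,|\Omega^U|^{\frac N{N+1}}|E^U|^{\frac1{N+1}}+\big(\delta R^N\alpha\,|\Omega^U|\,|E^U|\big)^{1/2}.$$

We sum over $U$, using disjointness and Hölder's inequality once more. By (2.6) and (2.4),
$$K^{-\varepsilon/2}I\lesssim C_{\varepsilon'}(L/\delta)^{\varepsilon'}\alpha\beta^{\frac1{N+1}}+(\delta R^NK)^{1/2}I .$$
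Choose $\delta=c_\varepsilon R^{-N}K^{-2}$, with $c_\varepsilon$ so small that the last term is absorbed by the left-hand side. Then $L/\delta$ is bounded by a power of $K$ depending only on $N$ and $\varepsilon$. So we can choose $\varepsilon'$ with $(L/\delta)^{\varepsilon'}\le K^{\varepsilon/2}$. This gives $I\lesssim K^\varepsilon\alpha\beta^{1/(N+1)}$, as required. $\square$

*Proof of Proposition 2.1.* The set of pairs $(\theta,\kappa)$ for which $I\lesssim\alpha^\theta\beta^{1+\kappa-\theta}$ holds is convex, as one sees by taking geometric means. By (2.2) it contains $(0,0)$ and $(1,0)$. By Lemmas 2.2 and 2.3 its closure contains
$$\Big(\frac N{N+1},\frac1{N+1}\Big)\qquad\text{and}\qquad\Big(1,\frac1{N+1}\Big).$$
It therefore contains the interior of the quadrilateral with these four vertices, which is the stated range. $\square$

## 3. Dyadic summation

We now pass from sets to functions. Recall that $S_{1,1}g(x,t)=\int_{\mathbb R^N} g(x+ty,y)\,dy$.

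**Proposition 3.1.** *Let $1<r_0<r_1\le s<\infty$, and assume that*
$$\frac1{r_0}-\frac1{r_1}=\frac1{Ns}=1-\frac1P .$$
*Then $\|S_{1,1}g\|_{L^s_tL^{r_1}_x}\lesssim\|g\|_{L^P_yL^{r_0}_x}$.*

For $P=r_0$ these are Strichartz estimates for the kinetic transport equation ([CP96], [KT98]). For $r_1=s$ they are dual to the X-ray estimates conjectured, and proved in part, by Drury [Dr83] and Christ [Ch84]. The summation below is modelled on [KT98].

*Proof.* Put $\kappa=1/(Ns)$ and $\theta=1/r_0$. Then $1>\theta=\kappa+1/r_1\ge(N+1)\kappa$, so $(\theta,\kappa)$ lies in the open range of Proposition 2.1. The four exponents in (2.1) are $1/r_0$, $1/r_1'$, $1/P$ and $1/s'$. By duality it suffices to show that, for $g,\phi\ge0$,
$$\Lambda:=\iiint g(x+ty,y)\phi(x,t)\,dx\,dt\,dy\lesssim\|g\|_{L^P_yL^{r_0}_x}\|\phi\|_{L^{s'}_tL^{r_1'}_x}.$$

Every nonnegative $h\in L^r$, $r<\infty$, satisfies almost everywhere
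$$
h\le\sum_{i\in\mathbb Z}c_i2^{-i/r}1_{D_i},\qquad|D_i|\le2^i,\qquad\|(c_i)\|_{\ell^r}\lesssim\|h\|_r. \tag{3.1}
$$
Indeed, if $h^*$ is the decreasing rearrangement, take $D_i=\{h>h^*(2^i)\}$ and $c_i=2^{i/r}h^*(2^{i-1})$. This choice depends measurably on parameters.

Apply (3.1) to $g(\cdot,y)$ in $L^{r_0}$, which gives coefficients $c_i(y)$. Apply it again to each $c_i$ in $L^P$, which gives coefficients $c_{ik}$. In the same way, $\phi$ gives coefficients $d_j(t)$ for the exponent $r_1'$, and then $d_{jl}$ for the exponent $s'$.

The term with indices $i,j,k,l$ involves sets with $(\alpha,\beta,\omega,\tau)=(2^i,2^j,2^k,2^l)$. We estimate it by (2.1) at the best of the four points $(\theta\pm\varepsilon,\kappa\pm\varepsilon)$, with $\varepsilon>0$ small. This yields
$$\Lambda\lesssim\sum_{i,j,k,l}2^{-\varepsilon|i-j|-\varepsilon|j-k-Nl|}\,c_{ik}\,d_{jl}.$$
Since $\kappa<1/(N+1)$, we have $P'\ge s'$. Schur's test in $(k,l)$ and the inclusion $\ell^{s'}\subset\ell^{P'}$ give
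$$\Lambda\lesssim\sum_{i,j}2^{-\varepsilon|i-j|}\|c_i\|_P\|d_j\|_{s'}\lesssim\Big(\sum_i\|c_i\|_P^{\varrho}\Big)^{1/\varrho}\Big(\sum_j\|d_j\|_{s'}^{\varrho'}\Big)^{1/\varrho'},$$
where we choose $\varrho=\max\{P,r_0\}$.

As $1/P=1-\kappa>\theta-\kappa=1/r_1$, we have $\varrho<r_1$, and so $\varrho'>r_1'\ge s'$. By Minkowski's inequality and the nesting of the spaces $\ell^r$, the two factors are at most
$$\big\|\,\|(c_i)\|_{\ell^{r_0}}\big\|_P\lesssim\|g\|_{L^P_yL^{r_0}_x}\qquad\text{and}\qquad\big\|\,\|(d_j)\|_{\ell^{r_1'}}\big\|_{s'}\lesssim\|\phi\|_{L^{s'}_tL^{r_1'}_x},$$
respectively. $\square$

## 4. Passage from lines to matrix planes

In this section $b,c\ge1$ are arbitrary and all functions are nonnegative.

### 4.1 Adding columns to $Y$

The operator $S_{1,b}$ is the adjoint of the $b$-plane transform in $\mathbb R^{N+b}$, written in graph coordinates. Other recursions from lines to planes appear in [Bo91] and [Ob07]. The following one stays in the fixed dimension $N+1$, which is possible because Proposition 3.1 allows $r_1<s$.

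**Lemma 4.1.** *Let $(N+b)/N<s<\infty$, $r=Ns/(N+b)$ and $1/P=1-1/(Ns)$. Then*
$$\|S_{1,b}h\|_s\lesssim\|h\|_{L^P_YL^r_x}.$$

*Proof.* Define
$$\frac1{r_i}=\frac1s+\frac{b-i}{Ns},\qquad0\le i\le b,$$
so that $1<r=r_0<r_1<\dots<r_b=s$. We show by induction on $i$ that
$$
\|S_{1,i}h\|_{L^s_tL^{r_i}_x}\lesssim\|h\|_{L^P_YL^{r}_x} \tag{4.1}
$$
for functions $h$ on $\mathbb R^N\times\mathbb R^{N\times i}$. For $i=1$ this is Proposition 3.1.

For $i>1$, write $Y=(Y',y)$ and $t=(t',t_i)$, and put $h_y(x,Y')=h(x,Y',y)$. Then
$$S_{1,i}h(x,t)=\int S_{1,i-1}h_y(x+t_iy,t')\,dy .$$
For fixed $t'$, Proposition 3.1 with the exponents $r_{i-1},r_i,s$ gives
$$\|S_{1,i}h(\cdot,t',\cdot)\|_{L^s_{t_i}L^{r_i}_x}\lesssim\big\|\,\|S_{1,i-1}h_y(\cdot,t')\|_{r_{i-1}}\big\|_{L^P_y}.$$
Now take the $L^s$-norm in $t'$. Since $s>(N+1)/N$, we have $P<s$, and Minkowski's inequality moves this norm inside the $L^P_y$-norm. The induction hypothesis then gives (4.1). $\square$

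### 4.2 Adding columns to $x$

**Proposition 4.2.** *Let*
$$\frac{N+b+c-1}{N}<s<\infty,\qquad r=\frac{Ns}{N+b},\qquad\frac1{P_c}=1-\frac c{Ns}.$$
*Then $\|S_{c,b}h\|_s\lesssim\|h\|_{L^{P_c}_YL^r_x}$.*

*Proof.* We use induction on $c$. The case $c=1$ is Lemma 4.1.

For $c>1$, split off the last columns, $x=(x',x_c)$ and $t=(t',t_c)$. Put $P=P_{c-1}$ and
$$\psi(x_c,Y)=\|h(\cdot,x_c,Y)\|_r .$$
For fixed $(x_c,t_c)$, the function $(x',t')\mapsto S_{c,b}h(x,t)$ is the image under $S_{c-1,b}$ of
$$(x',Y)\mapsto h(x',x_c+Yt_c,Y).$$
By the induction hypothesis, its $L^s$-norm is at most a constant times
$$\Big(\int\psi(x_c+Yt_c,Y)^P\,dY\Big)^{1/P}=\big(S_{1,b}(\psi^P)(x_c,t_c)\big)^{1/P}.$$
Therefore
$$\|S_{c,b}h\|_s\lesssim\|S_{1,b}(\psi^P)\|_{\tilde s}^{1/P},\qquad\tilde s=\frac sP=s-\frac{c-1}N>\frac{N+b}N .$$
Lemma 4.1 applies with the exponent $\tilde s$. Its inner exponent is $r/P$, and its outer exponent $\tilde P$ satisfies
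$$\frac1{P\tilde P}=\frac1P-\frac1{Ns}=\frac1{P_c}.$$
We conclude that $\|S_{c,b}h\|_s\lesssim\|\psi\|_{L^{P_c}_YL^r_{x_c}}=\|h\|_{L^{P_c}_YL^r_x}$. $\square$

**Remark 4.3.** In Section 5 the variable $Y$ ranges over a bounded set, and the preceding proof preserves this restriction. For such functions, Lemma 4.1 follows by duality from Christ's estimates for the $b$-plane transform [Ch84] when $b\ge N$, and for all $b$ when $s\ge(N+b+1)/N$. The smallest exponent at which the lemma is used in Section 5 is $q-(m-1)/N$. This explains Remark 1.3(iii).

## 5. Finishing the proof

It remains to prove that (1.2) is sufficient. The case $q=\infty$ is trivial, so let $(m+n-1)/N<q<\infty$. Since $f$ has bounded support, Hölder's inequality reduces matters to the critical line
$$\frac1p=1-\frac m{Nq}.$$

Put $\gamma=Nq/n$. As $m\ge n+1$, we have
$$\gamma>\frac{m+n-1}n\ge2\qquad\text{and}\qquad\frac1{\gamma'}=1-\frac n{Nq}>\frac1p .$$
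Let
$$F(x,Y)=\int e^{i\langle x,X\rangle}f(X,Y)\,dX.$$
The Hausdorff–Young inequality and Hölder's inequality in $X$ give
$$
\|F\|_{L^p_YL^\gamma_x}\lesssim\|f\|_{L^p_YL^{\gamma'}_X}\lesssim\|f\|_p. \tag{5.1}
$$
By (1.3),
$$
Tf(x,y,t)=\int e^{i\langle y,Y\rangle}F(x+Yt,Y)\,dY. \tag{5.2}
$$

*Proof of Theorem 1.1.* We cover the closure of $S$ by finitely many relatively compact pieces of the charts of Section 1.2, and treat each piece separately. Here $c=m$ and $y=0$, so that $|Tf|\le S_{m,b}|F|$.

Since $N+b+m-1=m+n-1$, Proposition 4.2 applies with $s=q$. Its exponents are $r=\gamma$ and $P_m=p$. By (5.1),
$$\|Tf\|_q\lesssim\|F\|_{L^p_YL^\gamma_x}\lesssim\|f\|_p.\qquad\square$$

*Proof of Theorem 1.2.* Here $c=a$. Since $q>2$, we may apply the Hausdorff–Young inequality in $y$ to (5.2), which gives
$$\|Tf(x,\cdot,t)\|_q\lesssim\big(S_{a,b}(|F|^{q'})(x,t)\big)^{1/q'}.$$
Thus
$$\|Tf\|_q\lesssim\|S_{a,b}(|F|^{q'})\|_s^{1/q'},\qquad s=\frac q{q'}=q-1>\frac{N+a+b-1}N .$$
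Proposition 4.2 applies again, and its exponents satisfy
$$q'r=\frac{Nq}n=\gamma,\qquad\frac1{q'P_a}=1-\frac1q-\frac a{Nq}=\frac1p .$$
Hence $\|Tf\|_q\lesssim\|F\|_{L^p_YL^\gamma_x}\lesssim\|f\|_p$, by (5.1). $\square$

## 6. Appendix: A covering lemma for graphs

The following is a version for graphs of the sparse covering argument in [Ta99]. Distances and balls refer to the path metric of the whole graph.

**Lemma 6.1.** *Let $h\ge1$ be an integer. The vertex set of a graph with $W$ vertices can be split into at most $hW^{1/h}$ classes with the following property. Each class is a disjoint union of clusters of diameter at most $6^h$, and no edge joins two different clusters of the same class.*

*Proof.* Give a vertex $v$ the type $i$, where $i\in\{1,\dots,h\}$ is the least index with $\#B(v,6^i)\le W^{i/h}$. Then also
$$\#B(v,6^{i-1})\ge W^{(i-1)/h}.$$

Fix $i$ and put $\rho=6^{i-1}$. Among the vertices of type $i$, choose a maximal set of centers with mutual distances greater than $2\rho$. Assign each vertex of type $i$ to a center at distance at most $2\rho$. This defines clusters of diameter at most $4\rho$.

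If an edge joins the clusters with centers $v$ and $v'$, then these centers are at distance at most $4\rho+1\le5\rho$. Hence $B(v',\rho)\subset B(v,6^i)$. The balls $B(v',\rho)$ around different centers are disjoint. So for fixed $v$ there are at most $W^{1/h}$ such centers $v'$, counting $v$ itself. A greedy coloring therefore divides the clusters of type $i$ into at most $W^{1/h}$ classes of the required kind. $\square$

## References

[BL04] J.-G. Bak, S. Lee, Restriction of the Fourier transform to a quadratic surface in $\mathbb R^n$, Math. Z. 247 (2004), 409–422.

[BLL17] J.-G. Bak, J. Lee, S. Lee, Bilinear restriction estimates for surfaces of codimension bigger than one, arXiv:1710.07537.

[Bo91] J. Bourgain, Besicovitch type maximal operators and applications to Fourier analysis, Geom. Funct. Anal. 1 (1991), 147–187.

[CMP24] Z. Cao, C. Miao, Y. Pang, Sharp restriction estimates for some degenerate higher codimensional quadratic surfaces, arXiv:2404.09020.

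[CP96] F. Castella, B. Perthame, Estimations de Strichartz pour les équations de transport cinétique, C. R. Acad. Sci. Paris Sér. I 322 (1996), 535–540.

[Ch84] M. Christ, Estimates for the $k$-plane transform, Indiana Univ. Math. J. 33 (1984), 891–910.

[Ch85] M. Christ, On the restriction of the Fourier transform to curves: endpoint results and the degenerate case, Trans. Amer. Math. Soc. 287 (1985), 223–238.

[Cl95] K. L. Clarkson, Las Vegas algorithms for linear and integer programming when the dimension is small, J. ACM 42 (1995), 488–499.

[Co77] A. Córdoba, The Kakeya maximal function and the spherical summation multipliers, Amer. J. Math. 99 (1977), 1–22.

[Dr83] S. W. Drury, $L^p$ estimates for the X-ray transform, Illinois J. Math. 27 (1983), 125–129.

[Dr85] S. W. Drury, Restrictions of Fourier transforms to curves, Ann. Inst. Fourier 35 (1985), 117–123.

[DG93] S. W. Drury, K. Guo, Some remarks on the restriction of the Fourier transform to surfaces, Math. Proc. Cambridge Philos. Soc. 113 (1993), 153–159.

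[GGO23] S. Gan, L. Guth, C. Oh, Restriction estimates for quadratic manifolds of arbitrary codimensions, arXiv:2308.06427.

[GO20] S. Guo, C. Oh, Fourier restriction estimates for surfaces of co-dimension two in $\mathbb R^5$, arXiv:2009.07244.

[KT98] M. Keel, T. Tao, Endpoint Strichartz estimates, Amer. J. Math. 120 (1998), 955–980.

[LW49] L. H. Loomis, H. Whitney, An inequality related to the isoperimetric inequality, Bull. Amer. Math. Soc. 55 (1949), 961–962.

[Mo96] G. Mockenhaupt, Bounds in Lebesgue spaces of oscillatory integral operators, Habilitationsschrift, Universität Siegen, 1996.

[Ni09] F. Nicola, Slicing surfaces and the Fourier restriction conjecture, Proc. Edinb. Math. Soc. 52 (2009), 515–527.

[Ob05] D. M. Oberlin, A restriction theorem for a $k$-surface in $\mathbb R^n$, Canad. Math. Bull. 48 (2005), 260–266.

[Ob07] R. Oberlin, Bounds for Kakeya-type maximal operators associated with $k$-planes, Math. Res. Lett. 14 (2007), 87–97.

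[OA26a] OpenAI, The Kakeya maximal conjecture in three dimensions, preprint, 2026, github.com/openai/math.

[OA26b] OpenAI, manuscript on the local smoothing conjecture for the Euclidean wave equation in every dimension, 2026.

[So91] C. D. Sogge, Propagation of singularities and maximal functions in the plane, Invent. Math. 104 (1991), 349–376.

[Ta99] T. Tao, The Bochner–Riesz conjecture implies the restriction conjecture, Duke Math. J. 96 (1999), 363–375.

[Wa26] X. Wang, OpenAI's proof of the local smoothing conjecture: A harmonic analytic perspective, arXiv:2611.30274.

[Wo99] T. Wolff, Recent work connected with the Kakeya problem, in: Prospects in Mathematics, Amer. Math. Soc., 1999, 129–162.
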